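\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathcal{P}(\R)}
\newcommand{\HH}[2]{\operatorname{H}(#1\mid #2)}
\newcommand{\ST}{\mathbb{ST}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lm}{\mathcal{L}ip_{\sharp}\mu_1}

\begin{document}

\title[Strong transportation-cost inequalities on the real line]{A short proof of Gozlan's characterization of strong transportation-cost inequalities on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Gozlan characterized the strong transportation-cost inequalities satisfied by monotone Lipschitz images of the exponential measure. We give a short self-contained proof of his theorem, with an explicit constant. It uses no duality and no previously known transportation-cost inequality. The main step is an inequality valid for every probability measure on $\R$ with no atom and full support, which comes from differentiating one explicit monotone function.
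\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transportation-cost inequalities and their strong form}
This note concerns inequalities which bound the cost of transporting probability measures on $\R$ by their relative entropies. Write $\PR$ for the set of Borel probability measures on $\R$. Given a continuous function $c:\R^2\to\R^+$ and $\nu,\beta\in\PR$, let
\[
\mathcal{T}_c(\nu,\beta)=\inf_\pi\iint c(x,y)\,\pi(dxdy),
\]
where $\pi$ ranges over the couplings of $\nu$ and $\beta$. The relative entropy $\HH{\nu}{\mu}$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ when $\nu\ll\mu$, and $+\infty$ otherwise. We say that $\mu$ satisfies the \emph{strong transportation-cost inequality} (strong TCI) with cost $c$ when
\begin{equation}\label{sTCI}
\forall \nu,\beta\in\PR,\qquad \mathcal{T}_c(\nu,\beta)\leq \HH{\nu}{\mu}+\HH{\beta}{\mu}.
\end{equation}
The choice $\beta=\mu$ gives the ordinary TCI of K. Marton \cite{Mar86} and M. Talagrand \cite{Tal96}. Inequality (\ref{sTCI}) is dual to the property $(\tau)$ of B. Maurey \cite{Mau91}. It passes to product measures and implies dimension-free concentration of measure; see the survey \cite{GL10}.

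\subsection{Presentation of the results}
Throughout, $\mu\in\PR$ has no atom and has full support. Its distribution function $F$ is then a homeomorphism from $\R$ onto $(0,1)$, and its median is $m=F^{-1}(1/2)$. We do not assume that $\mu$ has a density.

As in \cite{Goz07}, a function $\alpha:\R\to\R^+$ belongs to the class $\A$ when
\begin{itemize}
\item it is even, continuous, and nondecreasing on $\R^+$,
\item $\alpha(s+t)\geq\alpha(s)+\alpha(t)$ for all $s,t\geq0$,
\item $\alpha(t)=t^2$ for $|t|\leq 1$.
\end{itemize}
Such a function need not be convex. For $a>0$, the strong TCI with cost $\alpha(a(x-y))$ is denoted by $\ST_\alpha(a)$.

\subsubsection{The main result}
Let $F_1$ be the distribution function of $d\mu_1(x)=\frac12e^{-|x|}\,dx$. We write $\mu\in\lm$ when the map $T=F^{-1}\circ F_1$ is Lipschitz. For a random variable $X$ with law $\mu$, let $\mu_x^+$ be the law of $X-x$ given $X\geq x$, and $\mu_x^-$ the law of $x-X$ given $X\leq x$. Put
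\[
K^+(b)=\sup_{x\geq m}\int e^{\alpha(bz)}\,d\mu_x^+(z),\qquad
K^-(b)=\sup_{x\leq m}\int e^{\alpha(bz)}\,d\mu_x^-(z).
\]
The main theorem of N. Gozlan's paper \cite{Goz07} states that, for $\mu\in\lm$ and $\alpha\in\A$, the inequality $\ST_\alpha(a)$ holds for some $a>0$ exactly when $K^+(b)$ and $K^-(b)$ are finite for some $b>0$. We reprove it as Theorem \ref{main}. If $T$ is $\frac1\lambda$-Lipschitz and $K^\pm(b)\leq K$, our proof gives
\begin{equation}\label{a}
a=\min\left(\frac b8,\ \frac{\lambda}{6+\log K}\right).
\end{equation}

\subsubsection{Earlier proofs}
The proof in \cite{Goz07} starts from the Maurey--Talagrand theorem that $\mu_1$ satisfies a strong TCI. It carries this inequality to $\mu$ by a contraction principle, and then estimates the modulus of continuity of $T$. For the starting inequality, Maurey \cite{Mau91} proves property $(\tau)$ for the one-sided exponential law and reaches $\mu_1$ by tensorization and convolution. One returns from $(\tau)$ to (\ref{sTCI}) by Kantorovich duality, in the manner of S.G. Bobkov and F. G\"otze \cite{BG99}. Another possible starting point is the short transport proof of the ordinary TCI for the exponential law by F. Barthe and A.V. Kolesnikov \cite[Section 6]{BK08}. A gluing argument is then needed to obtain the strong form.

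For convex costs, Gozlan later removed the assumption $\mu\in\lm$ by adding the Poincar\'e inequality to the criterion \cite{Goz12}. That proof relies on Maurey's theorem, on duality, and on a theorem of Bobkov, Gentil and Ledoux \cite{BGL01}. We do not treat this extension.

\subsubsection{About the method}
We work directly with $\mu$, $\nu$ and $\beta$. Let $u$ and $v$ be the quantile functions of the images of $\nu$ and $\beta$ under $F$. The function
\[
w=\sqrt{uv}-\sqrt{(1-u)(1-v)}
\]
is nondecreasing with values in $[-1,1]$, so $\int_0^1w'\leq2$. Together with the inequality $(A+B)^2\geq4AB$, this already gives a strong TCI for $\mu$, whose cost depends on the log-odds $\log\frac{F}{1-F}$ (Theorem \ref{odds}). Both tails and both measures are treated in one computation. It replaces the Maurey--Talagrand theorem, together with the tensorization, convolution, duality or gluing steps above. What remains is a pointwise comparison of two costs. Beyond elementary measure theory, we use only Lebesgue's theorems on the differentiation of monotone functions and of primitives.

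Several ingredients come from earlier work. Parametrizing two measures by their quantiles, and applying the arithmetic-geometric mean inequality to the derivative of an intermediate point, is the classical proof of the Pr\'ekopa--Leindler inequality on the line. Maurey's adaptation of it to the one-sided exponential law is the closest antecedent of Section \ref{sec:odds}. The $\log\cosh$ cost used below appears in \cite{BK08} for the ordinary TCI; see Remark \ref{origin}. The reduction to $(0,1)$ is standard, and is used for instance in \cite[Section 3]{GMW26}. Proposition \ref{necessary} is the half-line argument of \cite{Goz07}, which goes back to \cite{Mau91}, written without duality. Markov's inequality and the separation of small and large distances in Section \ref{sec:main} are also used in \cite{Goz07}. Our contribution is the choice of $w$ and the direct proof that it allows.

\tableofcontents

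\section{Preliminary results}

\subsection{Strong TCI and integrability}

\begin{prop}\label{necessary}
Let $\alpha\in\A$. If $\mu$ satisfies $\ST_\alpha(a)$, then $K^+(a)\leq3$ and $K^-(a)\leq 3$.
\end{prop}

\begin{proof}
Fix $x\geq m$ and $n\in\N$. Put $p=F(x)\in[\frac12,1)$ and
\[
g(y)=\min\big(\alpha(a(y-x)_+),\,n\big),\qquad Z=\int e^g\,d\mu .
\]
Take $d\nu=Z^{-1}e^g\,d\mu$, and let $\beta$ be $\mu$ conditioned on $(-\infty,x]$. Since $\alpha(a(y-y'))\geq g(y)$ whenever $y'\leq x$, every coupling of $\nu$ and $\beta$ costs at least $\int g\,d\nu$. Hence
\[
\int g\,d\nu\leq\HH{\nu}{\mu}+\HH{\beta}{\mu}=\int g\,d\nu-\log Z-\log p,
\]
that is, $Z\leq1/p$. As $n\to\infty$, monotone convergence gives
\[
p+(1-p)\int e^{\alpha(az)}\,d\mu_x^+(z)\leq\frac1p .
\]
The integral is therefore at most $1+1/p\leq3$. The bound on $K^-(a)$ follows by reflection, since $\alpha$ is even.
\end{proof}

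\subsection{Relative entropy in terms of quantiles}
The interval $(0,1)$ is equipped with Lebesgue measure. The next lemma is the usual change of variables formula. We include its proof to show that no smoothness is needed.

\begin{lem}\label{quantile}
If $\HH{\nu}{\mu}<+\infty$, there is a nondecreasing function $u:(0,1)\to(0,1)$ such that $F^{-1}\circ u$ has law $\nu$, $\log u'$ is integrable, and
\[
\HH{\nu}{\mu}=-\int_0^1\log u'(t)\,dt .
\]
\end{lem}

\begin{proof}
The map $F$ sends $\mu$ to Lebesgue measure. So it sends $\nu$ to $f(s)\,ds$, where $f=\frac{d\nu}{d\mu}\circ F^{-1}$, and $\HH{\nu}{\mu}=\int_0^1f\log f$. This integral converges absolutely, because $f\log f\geq-1/e$.

Let $G(s)=\int_0^sf$ and $u(t)=\inf\{s:G(s)\geq t\}$. The quantile function $u$ has law $f(s)\,ds$, so $F^{-1}\circ u$ has law $\nu$. As $G$ is continuous, $G(u(t))=t$. Now $G'=f$ almost everywhere and the law of $u$ is absolutely continuous. Thus, for almost every $t$, the function $G$ has derivative $f(u(t))$ at $u(t)$. Being monotone, $u$ is differentiable almost everywhere, and the chain rule gives $f(u(t))\,u'(t)=1$ for almost every $t$. Therefore
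\[
-\int_0^1\log u'(t)\,dt=\int_0^1\log f(u(t))\,dt=\int_0^1f\log f .\qedhere
\]
\end{proof}

\section{A strong TCI for the log-odds}\label{sec:odds}

Define
\[
L(x)=\log\frac{F(x)}{1-F(x)}\qquad\text{and}\qquad\gamma(t)=2\log\cosh\frac t4 .
\]

\begin{thm}\label{odds}
Every $\mu\in\PR$ with no atom and full support satisfies the strong TCI with cost $\gamma(L(y)-L(x))$.
\end{thm}

\begin{proof}
We may assume that $\HH{\nu}{\mu}$ and $\HH{\beta}{\mu}$ are finite. Let $u$ and $v$ be given by Lemma \ref{quantile} for $\nu$ and $\beta$. Then $X=F^{-1}\circ u$ and $Y=F^{-1}\circ v$ form a coupling of $\nu$ and $\beta$. Put
\[
w=\sqrt{uv}-\sqrt{(1-u)(1-v)},\qquad p=\sqrt{\frac vu},\qquad q=\sqrt{\frac{1-v}{1-u}},
\]
and $D=L(Y)-L(X)$, so that $p/q=e^{D/2}$. The function $w$ is nondecreasing with values in $[-1,1]$, hence $\int_0^1w'\leq2$. Almost everywhere,
\[
2w'=(p+q)\,u'+\Big(\frac1p+\frac1q\Big)v' .
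\]
By the inequality $(A+B)^2\geq4AB$,
\[
(w')^2\geq\Big(2+\frac pq+\frac qp\Big)u'v'=4\cosh^2\Big(\frac D4\Big)\,u'v' .
\]
Taking logarithms and using $2\log(w'/2)\leq w'-2$, we get
\[
\gamma(D)\leq(w'-2)-\log u'-\log v' .
\]
Integration over $(0,1)$ gives $\int_0^1\gamma(L(Y)-L(X))\,dt\leq\HH{\nu}{\mu}+\HH{\beta}{\mu}$.
\end{proof}

\begin{rem}\label{origin}
The following comments are not used in the sequel.
\begin{enumerate}
\item If $u=\sin^2\theta$ and $v=\sin^2\varphi$ with $\theta,\varphi\in(0,\pi/2)$, then $\frac{1+w}2=\sin^2\frac{\theta+\varphi}{2}$. So $w$ describes the midpoint of R. McCann's displacement interpolation \cite{McC97}, taken in the coordinate $\arcsin\sqrt F$.
\item Maurey's proof for the one-sided exponential law rests on the condition $(1-4(W')^2)e^W\geq1$ for the cost $W$; see also \cite{Mal18}. The function $\gamma$ satisfies it with equality. It is also the member $\tau=1/2$ of the family $2\frac{1-\tau}{\tau}\log\cosh\frac{\tau t}{2}$ of \cite{BK08}.
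\end{enumerate}
\end{rem}

\section{Characterization of strong TCI on $\lm$}\label{sec:main}

\begin{thm}[Gozlan \cite{Goz07}]\label{main}
For $\mu\in\lm$ and $\alpha\in\A$, the two conditions below are equivalent.
\begin{enumerate}
\item The inequality $\ST_\alpha(a)$ holds for $\mu$, for some $a>0$.
\item Both $K^+(b)$ and $K^-(b)$ are finite, for some $b>0$.
\end{enumerate}
More precisely, the first condition gives $K^\pm(a)\leq3$. Conversely, if $T$ is $\frac1\lambda$-Lipschitz and $K^\pm(b)\leq K<+\infty$, then $\ST_\alpha(a)$ holds with $a$ given by \eqref{a}.
\end{thm}

\begin{proof}
$[(1)\Rightarrow(2)]$ This is Proposition \ref{necessary}.

\medskip
\noindent$[(2)\Rightarrow(1)]$ Note that $K\geq1$, and let $a=\min\big(\frac b8,\frac{\lambda}{6+\log K}\big)$. Fix $x<y$ and put
\[
s=a(y-x),\qquad D=L(y)-L(x)=\log\frac{F(y)}{F(x)}+\log\frac{1-F(x)}{1-F(y)} .
\]
Since $\alpha$ and $\gamma$ are even and vanish at $0$, Theorem \ref{odds} reduces the proof to the inequality $\alpha(s)\leq\gamma(D)$.

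Each of the two hypotheses bounds $D$ from below. First, $T^{-1}=F_1^{-1}\circ F$ and $(F_1^{-1})'(r)=1/\min(r,1-r)$, so
\[
D=\int_{F(x)}^{F(y)}\frac{dr}{r(1-r)}\geq\int_{F(x)}^{F(y)}\frac{dr}{\min(r,1-r)}=T^{-1}(y)-T^{-1}(x)\geq\lambda(y-x).
\]
By the choice of $a$, this gives
\begin{equation}\label{lip}
D\geq(6+\log K)\,s .
\end{equation}
Next, let $z=\frac{x+y}2$ and $h=\frac{y-x}{2}$. Markov's inequality for $\mu_z^+$ or $\mu_z^-$ gives
\[
e^{\alpha(bh)}\leq K\,\frac{1-F(z)}{1-F(y)}\quad\text{if }z\geq m,
\qquad
e^{\alpha(bh)}\leq K\,\frac{F(z)}{F(x)}\quad\text{if }z\leq m .
\]
Both fractions are at most $e^D$. As $4s\leq bh$ and $\alpha$ is super-additive, it follows that
\begin{equation}\label{markov}
4\alpha(s)\leq\alpha(bh)\leq D+\log K .
\end{equation}

If $s\leq1$, then $\alpha(s)=s^2$, and $D\geq6s$ by (\ref{lip}). Since $e^r\leq1+2r$ on $[0,1]$,
\[
e^{\alpha(s)}\leq1+2s^2\leq1+(D/4)^2\leq\cosh^2(D/4)=e^{\gamma(D)} .
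\]

If $s>1$, then $\log K\leq D-6$ by (\ref{lip}). Using (\ref{markov}) and $\cosh r\geq e^r/2$, we obtain
\[
\alpha(s)\leq\frac D2-\frac32\leq\frac D2-\log4\leq\gamma(D).\qedhere
\]
\end{proof}

\begin{rem}
The Maurey--Talagrand theorem comes out as a by-product. For $\mu=\mu_1$ the map $T$ is the identity, so the proof above gives $|L(y)-L(x)|\geq|y-x|$. By Theorem \ref{odds}, $\mu_1$ satisfies the strong TCI with cost $\gamma(x-y)$. This cost dominates Maurey's, which is the even function $U$ with $U(0)=0$ and $U'(t)=\frac29\min(\frac t4,1)$ for $t\geq0$. Indeed, by concavity of $\tanh$ on $\R^+$,
\[
\gamma'(t)=\tfrac12\tanh\tfrac t4\geq\tfrac{\tanh1}{2}\min\big(\tfrac t4,1\big)\geq U'(t),\qquad\forall t\geq0 .
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK08} F. Barthe and A.V. Kolesnikov, \emph{Mass transport and variants of the logarithmic Sobolev inequality}, J. Geom. Anal. 18 (2008), 921--979.

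\bibitem{BGL01} S.G. Bobkov, I. Gentil and M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BG99} S.G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

\bibitem{Goz07} N. Gozlan, \emph{Characterization of Talagrand's like transportation-cost inequalities on the real line}, J. Funct. Anal. 250 (2007), 400--425. We follow the statement and notation of arXiv:math/0608241.

\bibitem{Goz12} N. Gozlan, \emph{Transport-entropy inequalities on the line}, Electron. J. Probab. 17 (2012), no. 49, 1--18.

\bibitem{GL10} N. Gozlan and C. L\'eonard, \emph{Transport inequalities. A survey}, Markov Process. Related Fields 16 (2010), 635--736.

\bibitem{GMW26} N. Gozlan, H. Malamut and I. Waldspurger, \emph{Functional inequalities along Wasserstein geodesics}, arXiv:2609.39252 (2026).

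\bibitem{Mal18} M. Ma{\l}ogrosz, \emph{On the infimum convolution inequalities with improved constants}, arXiv:1801.07952 (2018).

\bibitem{Mar86} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.

\bibitem{Mau91} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{McC97} R.J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Tal96} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

\end{thebibliography}

\end{document}
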